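# Gibbs fragmentation trees: a short proof by doubling a singleton

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the McCullagh–Pitman–Winkel classification of consistent Gibbs fragmentation trees. The binary models are Aldous' beta-splitting models, $-2<\beta\le\infty$, and the multifurcating models form the extended two-parameter Poisson–Dirichlet family. The proof rests on one comparison, between a split that has a singleton block and the same split with that block doubled. This shows that the constants in the consistency equation are in arithmetic progression, and all the weights are read off from them.

## 1. Introduction

This note concerns random trees obtained by repeatedly splitting a finite set. We use the framework of [9]. Put $[n]=\{1,\dots,n\}$, and call a partition with at least two blocks a *split*. The only *fragmentation* of a singleton $B$ is $\{B\}$. A fragmentation of a larger finite set $B$ is a collection

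$$\mathbf t=\{B\}\cup\mathbf t_1\cup\dots\cup\mathbf t_k,$$

where $\mathbf t_1,\dots,\mathbf t_k$ are fragmentations of the blocks of a split of $B$, the *root split*. The *restriction* of $\mathbf t$ to a non-empty set $A\subseteq B$ consists of the non-empty sets $C\cap A$, $C\in\mathbf t$. If $A$ meets at least two blocks of the root split, their intersections with $A$ form the root split of the restriction.

A *splitting rule* is a symmetric function $p(n_1,\dots,n_k)\ge0$, $k\ge2$, which, evaluated at the block sizes, is a probability distribution on the splits of $[n]$ for every $n\ge2$. It defines an exchangeable *Markovian model* $(T_B)$, indexed by the non-empty finite subsets of $\mathbb N$: choose the root split of $B$ according to $p$, and fragment its blocks independently in the same way. The model, or its rule, is

- *consistent* if the restriction of $T_B$ to $A$ has the law of $T_A$ whenever $A\subseteq B$;
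- *binary* if $p$ vanishes for $k\ge3$.

For a function $f$ of block sizes, we sum over the ways of adding one element to a split:

$$Df(n_1,\dots,n_k)=\sum_{i=1}^k f(n_1,\dots,n_i+1,\dots,n_k)+f(n_1,\dots,n_k,1).$$

We need two general facts. The first is a form of a criterion due to Ford [3], Proposition 41, in the binary case and to Haas, Miermont, Pitman and Winkel [5], Section 2.4, in general.

**Proposition 1.** (i) *A splitting rule $p$ is consistent if and only if there are constants $\gamma_n\ge0$ such that*

$$Dp=\gamma_n\,p\qquad\text{on the splits of }[n],\quad n\ge2. \tag{1}$$

(ii) *If $p$ is consistent, then for each $n\ge2$ some split of $[n]$ with a singleton block has positive probability.*

**Proof.** (i) Let $T_n'$ be the restriction of $T_{[n+1]}$ to $[n]$. Since the model is exchangeable and elements can be deleted one at a time, consistency means that $T'_n$ has the law of $T_{[n]}$ for all $n$. This is trivial for $n=1$. Suppose it holds for all sizes below $n$.

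Let $\mathbf t$ be a fragmentation of $[n]$ with root split $\{B_1,\dots,B_k\}$, block sizes $\mathbf n$ and subtrees $\mathbf t_i$. Put $Q=\prod_i\mathbb P(T_{B_i}=\mathbf t_i)$, so that $\mathbb P(T_{[n]}=\mathbf t)=p(\mathbf n)Q$. If $T_n'=\mathbf t$, then at the root of $T_{[n+1]}$ the element $n+1$ joins some $B_i$, or forms a new block beside $B_1,\dots,B_k$, or is split off from the single block $[n]$. Applying our supposition to $B_i$ in the first case, we get

$$\mathbb P(T'_n=\mathbf t)=Dp(\mathbf n)\,Q+p(n,1)\,p(\mathbf n)\,Q .$$

The subtrees can be chosen with $Q>0$. So the two laws agree if and only if (1) holds at $n$ with $\gamma_n=1-p(n,1)$. No other constant can occur in (1), because $p$ sums to $1$ and $Dp$ sums to $1-p(n,1)$ over the splits of $[n]$. Induction on $n$ gives (i).

(ii) The root split of $T_{[2n]}$ has a block of size at most $n$. Restricting to one element of this block and $n-1$ elements outside it gives a tree whose root split has a singleton. Hence this happens with positive probability for some fixed $n$-element set, and consistency gives (ii). □

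Multiplying $p$ by a positive function of $n$ changes only the constants in (1). We may therefore apply the criterion to unnormalized weights.

Aldous' *beta-splitting model* [1] is the binary model in which $p(i,j)$ is proportional, for fixed $i+j$, to $\int x^i(1-x)^j\nu_\beta(\mathrm dx)$. Here $\nu_\beta(\mathrm dx)=x^\beta(1-x)^\beta\,\mathrm dx$ on $(0,1)$ for $-2<\beta<\infty$, and $\nu_\infty=\delta_{1/2}$. By the beta integral,

$$p(i,j)\propto\Gamma(i+\beta+1)\Gamma(j+\beta+1)\quad(\beta<\infty),\qquad p(i,j)\propto1\quad(\beta=\infty). \tag{2}$$

Aldous asked for a characterization of these models. The following answer is the main theorem of McCullagh, Pitman and Winkel [9].

**Theorem 2.** *A binary splitting rule is consistent and has the Gibbs form*

$$p(i,j)=\frac{w(i)w(j)}{Z(i+j)},\qquad i,j\ge1, \tag{3}$$

*with $w(j)\ge0$ and $Z(n)>0$, if and only if it is a beta-splitting rule with $\beta\in(-2,\infty]$.*

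It has the following consequence for measures, which contains Corollary 3 of [9] as the case $R\equiv1$.

**Corollary 3.** *Let $\nu$ be a symmetric measure on $(0,1)$ with $\int x(1-x)\nu(\mathrm dx)<\infty$. Suppose that*

$$\int x^i(1-x)^j\nu(\mathrm dx)=\frac{w(i)w(j)}{R(i+j)},\qquad i,j\ge1,$$

*for some $w(j)\ge0$ and $R(n)>0$. Then $\nu$ is a multiple of $\nu_\beta$ for some $\beta\in(-2,\infty]$.*

The idea that a product form and an addition rule force arithmetic progressions comes from the work of Kerov [7] and Gnedin and Pitman [4] on exchangeable partitions. The proofs in [9] follow [4]. They show first that the ratios $w(j+1)/w(j)$ are in arithmetic progression and then, for multifurcating trees, do the same for a second sequence of weights. Constant ratios and vanishing weights are treated separately. In the multifurcating case, vanishing block weights are handled by the integral representation of [5], which rests on Bertoin's theory of fragmentation processes [2].

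We determine the constants $\gamma_n$ first, reversing the order of [4], Corollary 4. With the normalization $w(1)=w(2)=1$, which is mentioned in [9] but set aside for consistent models, doubling a singleton leaves the weight of a split unchanged and alters just one term of (1). This gives $\gamma_{n+1}-\gamma_n=w(3)-1$, and Proposition 1(ii) supplies the one positive weight that the comparison needs.

In the binary case, the two equations compared are instances of equation (12) of [9], whose solution is already short. The gain there is a proof of both implications with no outside input and no separate derivation for $\beta=\infty$. The larger gain is in the multifurcating case, where the same comparison yields both weight sequences, zeros included, without the integral representation.

Section 2 proves Theorem 2 and Corollary 3. Section 3 proves the multifurcating classification, independently of Section 2. Section 4 identifies the associated Poisson–Dirichlet measures, and is the only place where results from the literature are used.

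## 2. Binary Gibbs rules

**Proof of Theorem 2.** Let (3) be consistent. Then $p(j,1)>0$ by Proposition 1(ii), so $w(j)>0$ for all $j$. Multiplying $w(j)$ by $ab^j$ does not change the model, so we may take $w(1)=w(2)=1$. Write $w(3)=1+h$. The criterion (1) reads

$$w(i+1)w(j)+w(i)w(j+1)=\gamma_{i+j}\,w(i)w(j). \tag{4}$$

For $i=1$ and $i=2$, this is

$$w(j)+w(j+1)=\gamma_{j+1}w(j),\qquad (1+h)w(j)+w(j+1)=\gamma_{j+2}w(j).$$

Subtracting gives $\gamma_{j+2}=\gamma_{j+1}+h$. As $\gamma_2=2$, we get $\gamma_n=2+(n-2)h$, and $h\ge0$ because all $\gamma_n$ are non-negative. The equation for $i=1$ now says

$$w(j+1)=\bigl(1+(j-1)h\bigr)w(j),\qquad j\ge1. \tag{5}$$

Conversely, for each $h\ge0$, the positive weights given by $w(1)=1$ and (5) satisfy (4) with $\gamma_n=2+(n-2)h$, so they define a consistent rule. These rules are exactly (2), with $h=1/(\beta+2)$: we have $w\equiv1$ if $h=0$, and $w(j)=h^{j-1}\Gamma(j+\beta+1)/\Gamma(\beta+2)$ otherwise. □

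**Proof of Corollary 3.** We may assume $\nu\ne0$. The moments $M(i,j)=\int x^i(1-x)^j\nu(\mathrm dx)$ are positive and symmetric, and

$$M(i+1,j)+M(i,j+1)=M(i,j). \tag{6}$$

By Proposition 1(i), normalizing $M$ gives a consistent rule, which has the form (3). By Theorem 2, $M(i,j)=c_{i+j}M_\beta(i,j)$ for some $\beta$ and constants $c_n$, where $M_\beta$ denotes the moments of $\nu_\beta$. As $M_\beta$ also satisfies (6), $c_{n+1}=c_n$ for all $n$. Taking $j=1$, we see that the finite measures $x(1-x)\nu(\mathrm dx)$ and $c_2\,x(1-x)\nu_\beta(\mathrm dx)$ on $(0,1)$ have the same moments. Hence they are equal. □

## 3. Multifurcating Gibbs rules

A general splitting rule has the *Gibbs form* if

$$p(n_1,\dots,n_k)=\frac{g(n_1,\dots,n_k)}{c(n)},\qquad g(n_1,\dots,n_k)=a(k)\prod_{i=1}^kw(n_i), \tag{7}$$

where $n=n_1+\dots+n_k$, $a(k)\ge0$, $w(j)\ge0$ and $c(n)>0$. Since $[2]$ has to split, $w(1)$ and $a(2)$ are positive. Absorbing constant factors into $a$ and $c$, we take $w(1)=a(2)=1$. For $b>0$, the *rescaling*

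$$w(j)\mapsto b^{j-1}w(j),\qquad a(k)\mapsto b^{k-2}a(k)$$

multiplies $g$ by $b^{n-2}$ and leaves the model unchanged.

The next result is the classification in Theorem 8 of [9], together with its converse. Empty products equal $1$.

**Theorem 4.** *A rule of the form (7) is consistent if and only if, up to rescaling, either*

$$w(j)=\prod_{i=1}^{j-1}(i-\alpha),\qquad a(k)=\prod_{l=2}^{k-1}(\theta+l\alpha), \tag{8}$$

*with parameters in one of the ranges*

- (a) $0\le\alpha<1$ *and* $\theta>-2\alpha$ *(any number of blocks),*
- (b) $\alpha<0$ *and* $\theta=-m\alpha$ *for an integer* $m\ge3$ *(at most $m$ blocks),*
- (c) $\alpha<1$ *and* $\theta=-2\alpha$ *(two blocks),*

*or one of the following limiting cases holds:*

- (d) $w\equiv1$ *and* $a(k)=\prod_{l=2}^{k-1}(m-l)$ *for an integer* $m\ge2$ *(the coupon collector, $\alpha=-\infty$),*
- (e) $w(j)=0$ *for all* $j\ge2$ *(every set splits into singletons, $\alpha=1$).*

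**Proof.** Let the rule be consistent, so that $Dg=\gamma_ng$ with $\gamma_n\ge0$. At the block sizes $(j,1)$ and $(1,\dots,1)$, this says

$$w(j+1)=\bigl(\gamma_{j+1}-w(2)-a(3)\bigr)w(j),\qquad a(k+1)=\bigl(\gamma_k-k\,w(2)\bigr)a(k). \tag{9}$$

If $w(2)=0$, the first equation gives (e), which is clearly consistent. Otherwise, rescale so that $w(2)=1$, and write $w(3)=1+h$ and $a(3)=r\ge0$.

Fix $n\ge2$. By Proposition 1(ii), there are block sizes $(1,n_2,\dots,n_k)$ with sum $n$ and weight $G>0$. As $w(1)=w(2)$, the sizes $(2,n_2,\dots,n_k)$ also have weight $G$. For the same reason, the sums $Dg(1,n_2,\dots,n_k)$ and $Dg(2,n_2,\dots,n_k)$ agree term by term, except that their first terms are $G$ and $(1+h)G$. Therefore $\gamma_{n+1}G-\gamma_nG=hG$. Since $\gamma_2=Dg(1,1)=2+r$,

$$\gamma_n=2+r+(n-2)h,\qquad n\ge2, \tag{10}$$

and $\gamma_n\ge0$ forces $h\ge0$. Substituting (10) into (9) gives

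$$w(j+1)=\bigl(1+(j-1)h\bigr)w(j),\qquad a(k+1)=\bigl(r+(k-2)(h-1)\bigr)a(k). \tag{11}$$

If $h<1$, the factors $r+(k-2)(h-1)$ eventually become negative. As $a\ge0$, one of them must vanish first. Thus

$$h\ge0,\qquad r\ge0,\qquad\text{and}\quad r=(m-2)(1-h)\ \text{ for an integer } m\ge2\ \text{ if } h<1. \tag{12}$$

Conversely, under (12) the recursions (11), started from $w(1)=a(2)=1$, give $w>0$ and $a\ge0$, so they define a splitting rule. It is consistent by Proposition 1(i), because

$$Dg=\Bigl(\sum_{i=1}^k\bigl(1+(n_i-1)h\bigr)+r+(k-2)(h-1)\Bigr)g=\bigl(2+r+(n-2)h\bigr)g .$$

It remains to rename the parameters. For $h=0$, (11) and (12) are case (d). For $h>0$, put $\alpha=1-1/h$ and $\theta=r/h-2\alpha$. The factors in (11) become $h(j-\alpha)$ and $h(\theta+k\alpha)$, so rescaling by $b=1/h$ gives (8). The range (12) becomes (a) when $r>0$ and $h\ge1$, (b) when $r>0$ and $h<1$, and (c) when $r=0$. □

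In terms of gamma functions, (8) reads $w(j)=\Gamma(j-\alpha)/\Gamma(1-\alpha)$ and $a(k)=\alpha^{k-2}\Gamma(k+\theta/\alpha)/\Gamma(2+\theta/\alpha)$, the latter as a limit where necessary. The extended range $\theta\ge-2\alpha$ is just the condition $a(3)\ge0$. Theorem 2 is the case $r=0$, with $\beta=-\alpha-1$.

## 4. Poisson–Dirichlet dislocation measures

Theorem 8 of [9] also names the dislocation measure of each model, and for completeness we check this. By [5], Theorem 1, a consistent rule determines, up to a common positive factor, an erosion coefficient and a dislocation measure $\overline\nu$ on sequences $s_1\ge s_2\ge\dots\ge0$ with sum at most $1$. The measure satisfies $\int(1-s_1)\overline\nu(\mathrm ds)<\infty$. With no erosion and with $\overline\nu$ carried by sequences of sum $1$, the corresponding rule is proportional, for each $n$, to

$$I(n_1,\dots,n_k)=\int\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{j=1}^ks_{i_j}^{n_j}\ \overline\nu(\mathrm ds). \tag{13}$$

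In general, the missing mass $1-\sum_is_i$ produces singletons.

For $0<\alpha<1$ and $-2\alpha<\theta\le-\alpha$, the Poisson–Dirichlet measure is understood in the extended sense of Haas, Pitman and Winkel [6]; the case $\theta=-1$ is due to Miermont [10]. Let $\Delta_1>\Delta_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $\Lambda(\mathrm dx)=\alpha x^{-1-\alpha}\mathrm dx/\Gamma(1-\alpha)$. Their sum $S$ satisfies $\mathbb E\,\mathrm e^{-\lambda S}=\mathrm e^{-\lambda^\alpha}$, and the measure is $\mathbb E[S^{-\theta};(\Delta_i/S)_{i\ge1}\in\cdot\,]$.

**Proposition 5.** *The models of Theorem 4 have no erosion. Their dislocation measures in cases* (a)–(e) *are, respectively, Poisson–Dirichlet$(\alpha,\theta)$, the ranked Dirichlet$(-\alpha,\dots,-\alpha)$ law on $m$ coordinates, the image of $\nu_{-\alpha-1}$ under ranking of $(x,1-x)$, $\delta_{(1/m,\dots,1/m)}$ and $\delta_{(0,0,\dots)}$.*

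**Proof.** Case (e) is immediate. In the other cases, it suffices to show that $I$ is finite and proportional to $g$ for each $n$. The integrability condition then follows from $1-s_1\le1-\sum_is_i^2$, since the right-hand side integrates to $I(1,1)$.

In case (d), $I=m(m-1)\cdots(m-k+1)m^{-n}=m(m-1)m^{-n}g$. In case (c), $I$ vanishes for $k\ge3$, and $I(i,j)=2\Gamma(i-\alpha)\Gamma(j-\alpha)/\Gamma(n-2\alpha)$. In case (b), and in case (a) with $\theta>-\alpha$, the Ewens–Pitman formula ([11], Section 3.2) states that

$$I(n_1,\dots,n_k)=\frac{\prod_{l=1}^{k-1}(\theta+l\alpha)}{\prod_{l=1}^{n-1}(\theta+l)}\prod_{j=1}^kw(n_j),$$

with $w$ as in (8). This is a positive multiple of $g$ for each $n$.

Finally, let $0<\alpha<1$ and $-2\alpha<\theta\le-\alpha$. The multivariate Mecke equation ([8], Theorem 4.4) gives

$$\mathbb E\Bigl[\mathrm e^{-\lambda S}\sum_{i_1,\dots,i_k\text{ distinct}}\prod_{j=1}^k\Delta_{i_j}^{n_j}\Bigr]=\mathrm e^{-\lambda^\alpha}\prod_{j=1}^k\int x^{n_j}\mathrm e^{-\lambda x}\Lambda(\mathrm dx)=\mathrm e^{-\lambda^\alpha}\alpha^k\lambda^{k\alpha-n}\prod_{j=1}^kw(n_j).$$

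As $n+\theta>0$, integration against $\lambda^{n+\theta-1}\mathrm d\lambda/\Gamma(n+\theta)$ turns $\mathrm e^{-\lambda S}$ into $S^{-n-\theta}$, and so turns the left-hand side into $I$. As $\theta+k\alpha>0$ for $k\ge2$, we obtain

$$I(n_1,\dots,n_k)=\frac{\alpha^{k-1}\Gamma(k+\theta/\alpha)}{\Gamma(n+\theta)}\prod_{j=1}^kw(n_j)=\frac{\alpha\,\Gamma(2+\theta/\alpha)}{\Gamma(n+\theta)}\,g(n_1,\dots,n_k).\qquad\square$$
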